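\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}{Fact}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}{\mathrm{g}}
\newcommand{\peg}{\textsc{Peg}\xspace}
\newcommand{\pegs}{\textsc{Peg}s\xspace}

\title{The Strong Hanani--Tutte Theorem\\ Fails on the Triple Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A drawing of a graph is independently even if any two edges without a common
endpoint cross an even number of times. On the sphere and on the torus, every
graph with such a drawing also has an embedding. On orientable surfaces of
genus at least four this is false.

We settle the case of genus three by constructing a graph of genus four that
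has an independently even drawing on the triple torus. The graph comes from a
partially embedded graph formed by one prescribed cycle and four stars. For
all partially embedded graphs formed by a cycle and stars, we characterize
independently even drawability in terms of binary linear codes, and we show
that three is the smallest genus at which it differs from embeddability.

The characterization also yields graphs whose genus exceeds their $\Z_2$-genus
by a factor arbitrarily close to $7/3$, improving the known factor $5/4$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two edges of a graph are \emph{independent} if they have no common endpoint,
and a drawing is \emph{independently even} if any two independent edges cross
an even number of times. Let $M_g$ be the closed orientable surface of
genus~$g$. The \emph{genus} $\gen(G)$ of a graph $G$ is the least $g$ such
that $G$ embeds on $M_g$, and the \emph{$\Z_2$-genus} $\gen_0(G)$ is the least
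$g$ such that $G$ has an independently even drawing on~$M_g$. The strong
Hanani--Tutte theorem~\cite{Hanani,Tutte} states that a graph with an
independently even drawing on the sphere embeds on the sphere. It is a
long-standing problem to determine the surfaces on which the same implication
holds.

The implication holds on the projective plane~\cite{PSS,CKPPT}, and Schaefer
and \v{S}tefankovi\v{c}~\cite{SS} conjectured that $\gen_0(G)=\gen(G)$ for all
graphs. Fulek and Kyn\v{c}l~\cite{FK4} refuted this with a counterexample on
$M_4$, which extends to $M_g$ for every $g\ge4$. Later, Fulek, Pelsmajer and
Schaefer~\cite{FPS} proved the implication on the torus. As they point out,
this left two orientable surfaces undecided, the double torus and the triple
torus. Our main theorem decides the latter.

\begin{theorem}\label{thm:main}
There is a graph of genus $4$ that has an independently even drawing on~$M_3$.
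\end{theorem}

The counterexample of~\cite{FK4} gives graphs of genus $5n$ and $\Z_2$-genus
at most $4n$, which is the largest multiplicative gap we know of in the
literature. Our method gives a larger one.

\begin{theorem}\label{thm:ratio}
For every $n\ge1$ there is a graph of genus at least $7n$ and $\Z_2$-genus at
most $3n+4$.
\end{theorem}

We obtain both theorems from \emph{partially embedded graphs} (\pegs), that
is, graphs in which the embedding of a subgraph is prescribed. Jel\'inek,
Kratochv\'il and Rutter~\cite{JKR} determined the obstructions to planarity of
\pegs, and Schaefer~\cite{Schaefer} used their list to prove a Hanani--Tutte
theorem for \pegs in the plane. We take from~\cite{JKR} the setting of \pegs, and our examples resemble their
infinite family of obstructions, the alternating chains. There, one cycle is
prescribed, the rest of the graph consists of very simple bridges of this
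cycle, and the obstruction lies in the pattern of conflicts between the
bridges. In the plane, a conflict is resolved by putting two bridges on
different sides of the cycle. On a surface we keep one side empty and resolve
conflicts by sending the bridges through handles.

Our bridges are stars, so the whole \peg is described by a cyclic word, and we
call it a \emph{word \peg}; see Section~\ref{sec:prelim}. The obstruction
behind Theorem~\ref{thm:main} is the word
\[
d\,abc\,abc\,d\,abc\,abc .
\]
For word \pegs we can decide all orientable surfaces, because no such
obstruction exists below genus three.

\begin{theorem}\label{thm:low}
Let $g\le2$. If a word \peg has an independently even drawing on $M_g$, then
it has an embedding on~$M_g$.
\end{theorem}

Theorem~\ref{thm:low} concerns word \pegs only. For arbitrary graphs, the
double torus remains open.

The closest earlier work is~\cite{FK4}, and we reuse three of its ingredients:
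three stars with four leaves each, a large grid that makes a prescribed
embedding rigid, and a face count that exploits orientability. In~\cite{FK4}
the stars are attached to four different faces of the grid, and joining these
faces already uses three handles. We attach them to a single face and find the
drawing by linear algebra. The link between embeddings and the rank of a
matrix of conflicts appears in work of Mohar~\cite{Mohar}, and the link
between the $\Z_2$-genus and minimum-rank completion is due to Fulek and
Kyn\v{c}l~\cite{FKrank}. Lemma~\ref{lem:label} below is a version of the
latter.

Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:words} we
derive formulas for the genus and the $\Z_2$-genus of word \pegs, construct
the obstructions, and prove Theorem~\ref{thm:low}. In Section~\ref{sec:graphs}
we pass from \pegs to ordinary graphs, which completes the proofs of
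Theorems~\ref{thm:main} and~\ref{thm:ratio}. Section~\ref{sec:other} answers a
related question of Erickson, and Section~\ref{sec:conclusion} lists what
remains open.

\section{Preliminaries and Notation}\label{sec:prelim}

\paragraph{Drawings and embeddings}
Graphs are finite and simple. In a \emph{drawing}, edges are simple curves
that pass through no vertices, and they meet only in common endpoints and in
finitely many proper crossings, no three edges crossing in one point. An
\emph{embedding} is a drawing without crossings. Our constructions may produce
an edge that crosses itself. Such a crossing is removed by reconnecting its
four ends so that the edge remains a single curve. This does not affect the
crossings with other edges.

A \emph{rotation system} assigns to each vertex a cyclic order of its edges. A
\emph{facial walk} is a closed walk that leaves each vertex along the successor
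of the edge by which it arrived. The facial walks together traverse each edge
once in each direction. An embedding on an oriented surface induces a rotation
system. We use Euler's formula in the following form; see~\cite{MT}.

\begin{fact}\label{fact:euler}
Consider a rotation system of a connected graph $G$ with $\varphi$ facial
walks, and define $g$ by $|V(G)|-|E(G)|+\varphi=2-2g$. The rotation system is
induced by an embedding on $M_g$ in which every facial walk bounds a disc, and
it is not induced by any embedding on an orientable surface of smaller genus.
\end{fact}

\paragraph{The intersection form}
All vector spaces are over~$\F$. We write $|x|$ for the number of ones in a
vector $x$, called its \emph{weight}, and $x\cdot z$ for the standard dot
product. A bilinear form $\beta$ is \emph{alternating} if $\beta(x,x)=0$ for
all~$x$. Such a form is symmetric. Its \emph{radical} is the space of all $x$
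with $\beta(x,z)=0$ for all~$z$. The quotient by the radical is isometric, for
some $g$, to $\F^{2g}$ with the form
\[
\langle x,z\rangle=\sum_{s=1}^{g}(x_{2s-1}z_{2s}+x_{2s}z_{2s-1}),
\]
and $2g$ is the \emph{rank} of~$\beta$. The next fact is standard;
see, e.g.,~\cite{FKminors}.

\begin{fact}\label{fact:homology}
The group $H_1(M_g;\Z_2)$ can be identified with $\F^{2g}$ so that two closed
curves in general position with classes $x$ and $z$ cross an odd number of
times if and only if $\langle x,z\rangle=1$. Every class contains a closed
curve that avoids a given closed disc.
\end{fact}

\paragraph{Word \pegs}
A \emph{word} is a sequence $w=w_1\dots w_m$ of $m\ge3$ letters, read
cyclically. We write $k$ for the number of distinct letters of $w$, and
$P_a\subseteq\{1,\dots,m\}$ for the set of \emph{positions} at which the letter
$a$ occurs. The graph $G_w$ consists of a cycle $C=p_1\dots p_m$, one further
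vertex for each letter, and a \emph{spoke} from $p_i$ to the vertex $w_i$ for
each~$i$. Thus the bridges of $C$ are $k$ stars. We write $e_i=p_ip_{i+1}$,
with indices modulo~$m$.

The \emph{word \peg} of $w$ is the graph $G_w$ together with the prescription
that $C$ is free of crossings and bounds a disc whose interior is disjoint
from the drawing. A drawing or embedding of the word \peg is a drawing or
embedding of $G_w$ that obeys this prescription. Let $\gen(w)$ be the least
$g$ such that the word \peg has an embedding on $M_g$, and let $\gen_0(w)$ be
the least $g$ such that it has an independently even drawing on~$M_g$.

\paragraph{Conflicts and labelings}
Let $r$ be the first position of a letter~$a$. The \emph{chords} of $a$ are the
pairs $\{r,i\}$ with $i\in P_a\setminus\{r\}$. There are $m-k$ chords in
total. Two chords of different letters \emph{conflict} if their positions
alternate along~$C$. A \emph{$g$-labeling} of $w$ assigns to each chord $x$ a
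vector $y(x)\in\F^{2g}$ so that, for any two chords $x,z$ of different letters,
\[
\langle y(x),y(z)\rangle=1\quad\Longleftrightarrow\quad
x\text{ and }z\text{ conflict.}
\]
Nothing is required of two chords of the same letter.

\section{Word PEGs}\label{sec:words}

We first express $\gen(w)$ and $\gen_0(w)$ by two formulas of the same shape.
We then exhibit words for which the values differ, and finally show that they
agree whenever $\gen_0(w)\le2$.

\subsection{Embeddings}

Let $\pi$ be the permutation $i\mapsto i+1$ of the positions. A
\emph{rotation} of $w$ is a permutation $\sigma$ of the positions whose orbits
are exactly the sets~$P_a$. Let $t(\sigma)$ be the number of cycles of the
permutation $\sigma\pi\colon i\mapsto\sigma(\pi(i))$, and let $t(w)$ be the
maximum of $t(\sigma)$ over all rotations.

\begin{proposition}\label{prop:genus}
Every word satisfies $2\gen(w)=m-k+1-t(w)$.
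\end{proposition}

\begin{proof}
Given an embedding of the word \peg, orient the surface so that
$p_mp_{m-1}\dots p_1$ is a facial walk. This determines the cyclic order at
each $p_i$: the edge $e_i$ is followed by $e_{i-1}$, then by the spoke, and
then by $e_i$ again. The cyclic orders at the letters are described by a
rotation~$\sigma$. Conversely, each rotation defines a rotation system of this
kind.

A facial walk that runs along $e_i$ from $p_i$ to $p_{i+1}$ continues along the
spoke to $w_{i+1}$, returns to $C$ at $p_{\sigma(i+1)}$, and then runs along
$e_{\sigma(i+1)}$. Hence the facial walks other than $C$ correspond to the
cycles of~$\sigma\pi$. The graph has $m+k$ vertices and $2m$ edges, and there
are $1+t(\sigma)$ facial walks. The formula follows from
Fact~\ref{fact:euler}.
\end{proof}

\subsection{Independently Even Drawings}

The next lemma shows that independently even drawings depend only on the
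conflicts.

\begin{lemma}\label{lem:label}
The word \peg of $w$ has an independently even drawing on $M_g$ if and only if
$w$ has a $g$-labeling.
\end{lemma}

\begin{proof}
Suppose we are given such a drawing, and view the empty disc bounded by $C$ as
a round disc. For a chord $x=\{r,i\}$, form a closed curve from the spokes at
$p_r$ and $p_i$ and the straight segment $p_rp_i$ in the disc. Let $y(x)$ be
its homology class. Spokes of different letters are independent, so they cross
evenly. The segments of two chords of different letters cross once if the
chords conflict, and are disjoint otherwise. By Fact~\ref{fact:homology}, $y$
is a $g$-labeling.

Conversely, let $y$ be a $g$-labeling. Choose a closed disc $D\subset M_g$ and
identify its interior with the plane. Put $p_i$ at $(i,0)$, draw
$e_1,\dots,e_{m-1}$ on the horizontal axis, and draw $e_m$ below it. Put each
letter at $(r,1)$, where $r$ is its first position. The spoke at $p_i$ starts
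with the vertical segment from $(i,0)$ to $(i,1)$. If $i$ is not the first
position $r$ of its letter, the spoke continues along the upper semicircle from
$(i,1)$ to $(r,1)$. Thus each chord has a semicircle. Two semicircles of
different letters cross once if their chords conflict, and are disjoint
otherwise. A small perturbation removes any triple crossings.

Let $K$ be the union of the vertical segments and the closed disc bounded by
$C$ in~$D$. The complement of $K$ is connected. For each chord $x$, choose a
closed curve $\gamma_x$ of class $y(x)$ outside $D$, and a path that joins the
semicircle of $x$ to $\gamma_x$ and avoids $K$, all in general position. Splice
$\gamma_x$ into the semicircle using two close parallel copies of this path.

The parallel copies contribute crossings only in pairs. Hence, for chords $x,z$
of different letters, splicing changes the crossing parity of the two
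corresponding spokes by $\langle y(x),y(z)\rangle$, and so makes it even. All
other edges of $G_w$ lie in $K$ and are free of crossings. After removing
self-crossings we have the required drawing.
\end{proof}

Lemma~\ref{lem:label} is all we need for the triple torus. For the other two
theorems we need a substitute for faces. Given a function
$f\colon E(C)\to\F$ and a letter $a$, let
\[
f_a^-=\bigl(f(e_{i-1})\bigr)_{i\in P_a}\qquad\text{and}\qquad
f_a^+=\bigl(f(e_i)\bigr)_{i\in P_a}
\]
be the vectors of values just before and just after the occurrences of~$a$.

\begin{definition}\label{def:balanced}
A linear space $T$ of functions $E(C)\to\F$ is \emph{balanced} if the following
holds for every $f\in T$ and every letter~$a$.
\begin{itemize}
\item[\rm(B1)] $|f_a^-|\equiv|f_a^+|\pmod 4$.
\item[\rm(B2)] If $f_a^-=f_a^+$, then this vector is constant.
\end{itemize}
We write $b(w)$ for the largest dimension of a balanced space.
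\end{definition}

For example, the functions that are constant along each cycle of $\sigma\pi$
form a balanced space of dimension $t(\sigma)$. In this space the two weights
in (B1) are equal. Our obstructions exploit the fact that they need only be
congruent.

\begin{proposition}\label{prop:z2}
Every word satisfies $2\gen_0(w)=m-k+1-b(w)$.
\end{proposition}

\begin{proof}
We regard vectors indexed by $P_a$ as vectors in $\F^m$ supported on~$P_a$. Let
$Z_a$ be the space of those of even weight, and let $Z=\bigoplus_aZ_a$. The
chords form a basis of~$Z$. Define
\[
\lambda(x,z)=\sum_{i<j}x_iz_j .
\]
For $x,z\in Z$ we have $\lambda(x,z)+\lambda(z,x)=x\cdot z$, which is zero if
$x\in Z_a$ and $z\in Z_{a'}$ with $a\ne a'$. For chords $x,z$ of different
letters, $\lambda(x,z)=1$ exactly if they conflict. Call an alternating form on
$Z$ \emph{admissible} if it agrees with $\lambda$ on $Z_a\times Z_{a'}$
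whenever $a\ne a'$. A $g$-labeling, extended linearly, defines an admissible
form of rank at most~$2g$. Conversely, an admissible form of rank $2g$ defines
a $g$-labeling by passing to the quotient by its radical. By
Lemma~\ref{lem:label}, $2\gen_0(w)$ is therefore the least rank of an
admissible form.

For $f\colon E(C)\to\F$, put $\partial_af=f_a^-+f_a^+$ and
$\partial f=\sum_a\partial_af$. The $i$th coordinate of $\partial f$ is
$f(e_{i-1})+f(e_i)$. The image of $\partial$ consists of all vectors of even
weight, and its kernel consists of the two constant functions.

We need two identities, both for functions $f$ with $\partial f\in Z$. For
$z\in Z_a$, a telescoping sum gives
$\lambda(\partial f,z)=\sum_jz_j\bigl(f(e_m)+f(e_{j-1})\bigr)=f_a^-\cdot z$.
Hence every admissible form $\beta$ satisfies
\begin{equation}\label{eq:one}
\beta(\partial f,z)=\beta(\partial_af,z)+\lambda(\partial_af,z)+f_a^-\cdot z
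\qquad(z\in Z_a).
\end{equation}
Next, let $n_+$ and $n_-$ be the numbers of positions in $P_a$ at which $f$
changes from $0$ to $1$ and from $1$ to $0$, respectively. The vector
$x=\partial_af$ has even weight $n_++n_-$, so
$\lambda(x,x)\equiv\binom{|x|}{2}\equiv(n_++n_-)/2$ and
$f_a^-\cdot x\equiv n_-$ modulo~$2$. Since $n_+-n_-=|f_a^+|-|f_a^-|$, we get
\begin{equation}\label{eq:two}
\lambda(\partial_af,\partial_af)+f_a^-\cdot\partial_af
\equiv\frac{|f_a^+|-|f_a^-|}{2}\pmod2 .
\end{equation}

Let $\beta$ be an admissible form of rank $2\gen_0(w)$, and let $T$ consist of
all $f$ for which $\partial f$ lies in the radical of~$\beta$. Then
$\dim T=m-k-2\gen_0(w)+1$. For $f\in T$, equation~\eqref{eq:one} with
$z=\partial_af$ and equation~\eqref{eq:two} give (B1). If $\partial_af=0$,
then~\eqref{eq:one} shows that $f_a^-$ is orthogonal to $Z_a$, which gives
(B2). Thus $b(w)\ge m-k+1-2\gen_0(w)$.

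Conversely, let $T$ be balanced. By (B1), $D_a=\partial_aT$ is a subspace
of~$Z_a$. Define a bilinear map $\beta_a\colon D_a\times Z_a\to\F$ by
\[
\beta_a(\partial_af,z)=\lambda(\partial_af,z)+f_a^-\cdot z .
\]
It is well defined by (B2), and it is alternating on $D_a$ by (B1)
and~\eqref{eq:two}. Choose a complement $N_a$ of $D_a$ in $Z_a$, and extend
$\beta_a$ to an alternating form on $Z_a$ by
\[
\beta_a(x+u,\,x'+u')=\beta_a(x,x')+\beta_a(x,u')+\beta_a(x',u)
\qquad(x,x'\in D_a,\ u,u'\in N_a).
\]
Let $\beta$ be the admissible form that equals $\beta_a$ on each~$Z_a$.
By~\eqref{eq:one}, its radical contains $\partial T$, which has dimension at
least $\dim T-1$. Hence $2\gen_0(w)\le m-k+1-\dim T$.
\end{proof}

\subsection{Obstructions}

We are now ready to present the obstruction for the triple torus.

\begin{proposition}\label{prop:three}
The word $w=d\,abc\,abc\,d\,abc\,abc$ satisfies $\gen(w)=4$ and
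$\gen_0(w)\le3$.
\end{proposition}

\begin{proof}
Here $m=14$ and $k=4$, and
\[
P_a=\{2,5,9,12\},\quad P_b=\{3,6,10,13\},\quad P_c=\{4,7,11,14\},\quad
P_d=\{1,8\}.
\]
For every rotation $\sigma$, the permutation $\sigma\pi$ maps $P_b$ into $P_c$,
maps $P_c$ into $P_a\cup P_d$, and maps $P_d$ into~$P_a$. Each of its cycles
therefore meets $P_a$, so $t(w)\le4$. Proposition~\ref{prop:genus} gives
$2\gen(w)\ge7$, and hence $\gen(w)\ge4$. For the rotation
\[
\sigma=(2\;5\;9\;12)(13\;10\;6\;3)(4\;7\;11\;14)(1\;8)
\]
we have $\sigma\pi=(1\;5\;3\;7)(8\;12\;10\;14)(2\;13\;4\;9\;6\;11)$. Thus
$t(w)\ge3$ and $\gen(w)=4$.

For $x\in\{a,b,c\}$, let $x_1,x_2,x_3$ be the chords of $x$, ordered by their
larger position. For instance, $a_1=\{2,5\}$, $a_2=\{2,9\}$ and
$a_3=\{2,12\}$. Let $d_1=\{1,8\}$. The conflicts are as follows.
\begin{itemize}
\item For $(x,z)\in\{(a,b),(a,c),(b,c)\}$, the chords $x_i$ and $z_j$ conflict
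if and only if $i\le j$.
\item For $x\in\{a,b,c\}$, the chords $d_1$ and $x_j$ conflict if and only if
$j\ge2$.
\end{itemize}
Put $y(d_1)=00\,|\,01\,|\,00$, and label the other chords by the following
table.
\[
\begin{array}{c|ccc}
x & y(x_1) & y(x_2) & y(x_3)\\\hline
a & 10\,|\,00\,|\,00 & 00\,|\,10\,|\,00 & 11\,|\,10\,|\,00\\
b & 11\,|\,00\,|\,10 & 01\,|\,11\,|\,01 & 11\,|\,11\,|\,11\\
c & 11\,|\,00\,|\,11 & 01\,|\,11\,|\,10 & 11\,|\,11\,|\,01
\end{array}
\]
The product of two vectors is the parity of the number of blocks in which they
are both nonzero and different. For each of the three pairs $(x,z)$ above, and
for each $x$ in the second formula, this gives
\[
\bigl(\langle y(x_i),y(z_j)\rangle\bigr)_{i,j}=
\begin{pmatrix}1&1&1\\0&1&1\\0&0&1\end{pmatrix},
\qquad
\bigl(\langle y(d_1),y(x_j)\rangle\bigr)_j=(0,1,1).
\]
So $y$ is a $3$-labeling, and Lemma~\ref{lem:label} gives $\gen_0(w)\le3$.
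\end{proof}

Condition (B1) holds automatically when all weights are divisible by four.
Codes with this property lead to an infinite family of obstructions.

\begin{proposition}\label{prop:family}
Let $n\ge1$ and $k=2n+1$. The word $w=(a_1a_2\dots a_k)^8$ satisfies
$\gen(w)\ge7n$ and $\gen_0(w)\le3n+4$.
\end{proposition}

\begin{proof}
Here $m=8k$. Every cycle of $\sigma\pi$ meets $P_{a_1}$, so $t(w)\le8$.
Proposition~\ref{prop:genus} gives $2\gen(w)\ge7k-7=14n$.

Index the eight repetitions of $a_1\dots a_k$ by $\Z_7\cup\{\infty\}$, and
identify subsets of this set with binary vectors. Let $H_0$ consist of the
empty set, the seven sets $\{\infty\}\cup(\{1,2,4\}+j)$ with $j\in\Z_7$, and
the complements of these eight sets. Define $H_1$ in the same way from
$\{3,5,6\}=-\{1,2,4\}$. Both are copies of the extended Hamming
code~\cite{MS}, so they are linear spaces of dimension $4$ with all weights
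divisible by~$4$. Since $\{3,5,6\}$ is not a translate of $\{1,2,4\}$, the
intersection $H_0\cap H_1$ contains only the two constant vectors.

Let $T$ be the space of all $f$ such that $f_{a_s}^+\in H_{s\bmod2}$ for
$s=1,\dots,k-1$, and $f_{a_k}^+=0$. Its dimension is $4(k-1)$. We have
$f_{a_{s+1}}^-=f_{a_s}^+$ for $s<k$, and $f_{a_1}^-=0$. All these vectors have
weight divisible by $4$, so (B1) holds. If $f_{a_s}^-=f_{a_s}^+$, then this
vector is zero for $s\in\{1,k\}$ and lies in $H_0\cap H_1$ otherwise, so (B2)
holds. Proposition~\ref{prop:z2} gives
$2\gen_0(w)\le7k+1-4(k-1)=6n+8$.
\end{proof}

\subsection{Genus at Most Two}

In this subsection we prove Theorem~\ref{thm:low}. It is not needed for the
other results. We use the following classical fact~\cite{Bertram}.

\begin{fact}\label{fact:cycles}
Every even permutation of $d$ points is a product of two $d$-cycles.
\end{fact}

Our induction may split a word into several cyclic words, so we work with a more
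general object. A \emph{system} consists of a set of $m\ge0$ positions, a letter
at each position, and an arbitrary permutation $\pi$ of the positions. Let $k$
be the number of letters that occur and $h$ the number of cycles of~$\pi$. For
each position $i$ there is an \emph{arc} $e_i$ from $i$ to~$\pi(i)$. Rotations,
the numbers $t(\sigma)$, and balanced spaces of functions on the arcs are
defined as before, with $e_{\pi^{-1}(i)}$ in place of~$e_{i-1}$. A word is a
system with $h=1$.

\begin{lemma}\label{lem:system}
Let $T$ be a balanced space of a system, and suppose that
\begin{equation}\label{eq:small}
m-k+h-\dim T\le4 .
\end{equation}
Then the system has a rotation $\sigma$ with $t(\sigma)\ge\dim T$.
\end{lemma}

\begin{proof}
We use induction on $m$; the case $m=0$ is trivial. In Cases 1 and 2 we
construct a smaller system with a permutation $\pi'$ and a balanced space $T'$
satisfying~\eqref{eq:small}, and we let $\sigma'$ be a rotation of it with
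$t(\sigma')\ge\dim T'$.

\emph{Case 1.} Some positions $j$ and $i=\pi(j)$ carry the same letter~$a$.

\emph{Case 1.a.} Suppose $i=j$ and $P_a=\{j\}$. Delete $j$ and $e_j$, and let
$T'$ be the restriction of $T$ to the other arcs. Each of $m,k,h$ drops by one,
and $\dim T'\ge\dim T-1$. Adding the fixed point $j$ to $\sigma'$ gives
$t(\sigma)=t(\sigma')+1\ge\dim T$.

\emph{Case 1.b.} Suppose $i=j$ and $|P_a|\ge2$. Again delete $j$ and $e_j$, and
restrict~$T$. By (B2), no nonzero function in $T$ is supported on $e_j$ alone,
so $\dim T'=\dim T$. We have deleted a coordinate in which $f_a^-$ and $f_a^+$
agree, so $T'$ is balanced. Insert $j$ anywhere in the cycle of $\sigma'$ that
belongs to~$a$. This inserts $j$ into one cycle of $\sigma'\pi'$, so
$t(\sigma)=t(\sigma')$.

\emph{Case 1.c.} Suppose $i\ne j$, and let $l=\pi^{-1}(j)$. Delete $j$ and
$e_j$, and put $\pi'(l)=i$. Let $T'$ consist of the restrictions of those
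$f\in T$ with $f(e_l)=f(e_j)$. Then $\dim T'\ge\dim T-1$, and $T'$ is balanced
for the same reason as in Case~1.b. The number $m$ drops by one, while $k$ and
$h$ do not change. Extend $\sigma'$ by $\sigma(i)=j$ and
$\sigma(j)=\sigma'(i)$. Then $\sigma\pi$ fixes $j$ and agrees with
$\sigma'\pi'$ elsewhere, so $t(\sigma)=t(\sigma')+1\ge\dim T$.

From now on, every arc joins two different letters. Call a letter $a$
\emph{cyclic} if there is a permutation $\rho$ of $P_a$ with a single cycle such
that $f(e_{\pi^{-1}(i)})=f(e_{\rho(i)})$ for all $f\in T$ and $i\in P_a$.

\emph{Case 2.} Some letter $a$ is cyclic.

Extend $\rho$ by the identity outside $P_a$, and put $d=|P_a|$. Delete the
positions in $P_a$ and the arcs that start there. Put $\pi'(l)=\pi\rho\pi(l)$
if $\pi(l)\in P_a$, and $\pi'(l)=\pi(l)$ otherwise. Restricting $T$ to the
remaining arcs preserves its dimension, as well as the vectors $f^\pm$ at all
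other letters. Hence the restriction $T'$ is balanced.

The permutation $\pi'$ arises from $\pi\rho$ by skipping the elements of~$P_a$.
Since $\rho$ is a product of $d-1$ transpositions, $\pi'$ has at most $h+d-1$
cycles. As $m-k$ drops by $d-1$, inequality~\eqref{eq:small} is preserved. Put
$\sigma=\sigma'\rho$. Then $\sigma'\pi'$ arises from $\sigma\pi$ by skipping the
elements of $P_a$, so $t(\sigma)\ge t(\sigma')\ge\dim T$.

\emph{Case 3.} No letter is cyclic.

Let $L_a=\{(f_a^-,f_a^+):f\in T\}$. We first show that $d=|P_a|\ge4$ for every
letter~$a$. Suppose that $d\le3$, and let $L$ be spanned by $L_a$ and the
all-ones vector. Every $(u,v)\in L$ has $|u|=|v|$ by (B1), and $u=v$ is possible
only if $u$ is constant. In particular, $u$ determines $v$, and $\dim L\le d$.
If $\dim L=1$, any $d$-cycle shows that $a$ is cyclic. If $\dim L=d$, then the
map $u\mapsto v$ permutes the unit vectors, and by (B2) it does so in a single
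cycle. Otherwise $d=3$, and $L$ is spanned by the all-ones vector and a pair of
unit vectors with ones at positions $i\ne j$; then we take the $3$-cycle $\rho$
with $\rho(i)=j$. In each case $a$ is cyclic, a contradiction. Therefore
$m\ge4k$.

Next we show that
\begin{equation}\label{eq:half}
2\dim T\le m .
\end{equation}
The map $(u,v)\mapsto u+v$ sends $L_a$ to vectors of even weight, and its kernel
has dimension at most one. Hence $\dim L_a\le|P_a|$. Fix a linear order of the
letters. Let $A_a\subseteq L_a$ consist of the vectors that vanish on the arcs
joining $a$ with earlier letters, and let $A'_a\subseteq L_a$ consist of those
that vanish on the arcs joining $a$ with later letters. Go through the letters
in order, each time passing to the subspace of functions that vanish on all arcs
at the current letter. The dimension drops by at most $\dim A_a$ at the letter
$a$, and it ends at zero. Thus $\dim T\le\sum_a\dim A_a$. The reverse order gives
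$\dim T\le\sum_a\dim A'_a$. Since $A_a\cap A'_a=\{0\}$, we have
$\dim A_a+\dim A'_a\le|P_a|$, and~\eqref{eq:half} follows. This argument applies
to every balanced space of the system.

By \eqref{eq:small} and~\eqref{eq:half}, we have $k+h\le m/2-k+h\le4$. Hence
$k=3$ or $k=2$.

\emph{Case 3.a.} Suppose $k=3$. Then $h=1$, $m=12$ and $\dim T=6$, so equality
holds in~\eqref{eq:half}. Each letter is incident with eight arcs, so any two
letters are joined by exactly four arcs. For the middle letter $a$ of our order,
$L_a=A_a\oplus A'_a$ has dimension $4$, and the two summands are supported on
complementary sets of four coordinates. Applying (B1) to $f$, $f'$ and $f+f'$
shows that any two vectors of $L_a$ have dot product zero. Each summand therefore
has dimension exactly $2$, and it is spanned by two disjoint vectors of
weight~$2$. By (B1), each of these four vectors is a pair of unit vectors. They
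define a permutation of $P_a$, which has a single cycle by (B2). So $a$ is
cyclic, a contradiction.

\emph{Case 3.b.} Suppose $k=2$. The two letters $a$ and $a'$ alternate, so both
occur $d=m/2$ times, and $(d,h)\in\{(4,1),(4,2),(5,1)\}$. Let $\mu$ be the
restriction of $\pi^2$ to~$P_a$. It has $h$ cycles. If we identify $P_{a'}$ with
$P_a$ by means of $\pi$, a rotation becomes a pair of $d$-cycles
$\sigma_a,\sigma_{a'}$, and $t(\sigma)$ is the number of cycles of
$\mu\sigma_{a'}\sigma_a$.

For $(d,h)=(4,2)$ and $(5,1)$, the permutation $\mu$ is even. By
Fact~\ref{fact:cycles} we can make this product the identity, and then
$t(\sigma)=d\ge\dim T$. For $(d,h)=(4,1)$ we can make it a transposition, and
then $t(\sigma)=3$. In this last case the system is the word $w=(aa')^4$. By
Proposition~\ref{prop:z2}, $b(w)=7-2\gen_0(w)$ is odd, and
by~\eqref{eq:half} it is at most~$4$. Hence $\dim T\le3$.
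\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $\gen_0(w)\le g\le2$. By Proposition~\ref{prop:z2}, a balanced space of
dimension $b(w)$ satisfies~\eqref{eq:small}. Lemma~\ref{lem:system} gives
$t(w)\ge b(w)$, so $\gen(w)\le\gen_0(w)\le g$ by Propositions~\ref{prop:genus}
and~\ref{prop:z2}.
\end{proof}

\section{Graphs Without a Prescribed Cycle}\label{sec:graphs}

So far, our obstructions depend on the requirement that $C$ bounds an empty
disc. We now replace this requirement by a cylindrical grid. It is well known
that a large grid on a fixed surface is embedded in the planar way almost
everywhere~\cite{GRS}. We prove the version we need directly.

Call a word \emph{proper} if $m\ge5$, every letter occurs at least twice, and
cyclically consecutive letters are different. Let $G_w^N$ be the graph obtained
from $G_w$ as follows. Put $C_1=C$, add disjoint copies $C_2,\dots,C_N$ of $C$,
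and join corresponding vertices of $C_j$ and $C_{j+1}$ for all $j<N$. A
\emph{square} is a $4$-cycle formed by corresponding edges of $C_j$ and
$C_{j+1}$ and the two edges between them.

\begin{proposition}\label{prop:frame}
Let $w$ be a proper word and let $N=20(2\gen(w)+k)$. Then
$\gen(G_w^N)=\gen(w)$ and $\gen_0(G_w^N)\le\gen_0(w)$.
\end{proposition}

\begin{proof}
In any drawing of the word \peg, the new vertices and edges can be placed in the
empty disc without crossings. Hence $\gen_0(G_w^N)\le\gen_0(w)$, and
$g=\gen(G_w^N)$ satisfies $g\le\gen(w)$.

Fix an embedding of $G_w^N$ on $M_g$. The graph has $mN+k$ vertices and $2mN$
edges, so by Fact~\ref{fact:euler} the number of facial walks is
$\varphi\ge mN-k+2-2g$. Since $w$ is proper, the graph has no triangles and has
minimum degree at least two. Thus every facial walk $W$ has length $|W|\ge4$, and
those of length $4$ are cycles. Moreover,
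\[
\sum_W(|W|-4)=4mN-4\varphi\le4(2g+k-2).
\]
If $|W|\ge5$, then $|W|\le5(|W|-4)$. The facial walks of length at least $5$
therefore have total length at most $20(2g+k-2)<N-3$. Consequently, there is an
index $j$ with $3\le j\le N-1$ such that every facial walk meeting $C_j$ is a
$4$-cycle. Such a cycle contains no letter because $j\ge3$, and it is a square
because $m\ge5$.

Write $C_j=q_1\dots q_m$ and $C_{j+1}=q'_1\dots q'_m$. Each edge of $C_j$ lies in
exactly two squares, and it is traversed by two facial walks. These walks cannot
be the same square in opposite directions, as the vertices of that square would
then have degree two. So every square $q_iq_{i+1}q'_{i+1}q'_i$ is facial.
Consecutive squares traverse their common edge in opposite directions. After
reversing the orientation of the surface if necessary, all of them are therefore
traversed in the order $q_i,q_{i+1},q'_{i+1},q'_i$. This means that the edges
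$q_{i-1}q_i$, $q_iq'_i$, $q_iq_{i+1}$ are consecutive at $q_i$, in this order.

Now keep only the cycle $C_j$, the $m$ radial paths from $C_1$ to $C_j$, and the
stars. The resulting subgraph is a subdivision of $G_w$, with $C_j$ in the role
of~$C$. It is embedded on $M_g$, and $C_j$ is one of its facial walks. By
Fact~\ref{fact:euler}, it has an embedding of genus at most $g$ in which $C_j$
bounds an empty disc. Hence $\gen(w)\le g$.
\end{proof}

The words in Propositions~\ref{prop:three} and~\ref{prop:family} are proper.
Applying Proposition~\ref{prop:frame} to them proves Theorems~\ref{thm:main}
and~\ref{thm:ratio}. In particular, the graph in Theorem~\ref{thm:main} is a
$14\times240$ cylindrical grid with four additional vertices, of degrees $4$,
$4$, $4$ and~$2$.

\section{Other Restrictions on Adjacent Edges}\label{sec:other}

In the drawings constructed above, two adjacent edges may together contain a
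noncontractible curve. One might hope to restore the Hanani--Tutte theorem by
forbidding this. Erickson asked whether a graph must embed on a surface if it
has an independently even drawing there in which the union of any two adjacent
edges can be covered by a disc; see~\cite[Section~5]{FK4}. A local modification
of our example shows that it need not.

\begin{proposition}\label{prop:disc}
There is a graph of genus $4$ with an independently even drawing on $M_3$ in
which the union of any two adjacent edges is contained in a disc.
\end{proposition}

\begin{proof}
Start from the drawing that proves Theorem~\ref{thm:main}. Only its spokes have
crossings. Around each letter $a$, choose a small disc $\Delta_a$ that meets the
drawing only in crossing-free initial parts of the spokes of~$a$. Subdivide each
spoke $ap_i$ twice inside~$\Delta_a$. This does not change the genus. Call the
three resulting edges $S_i,R_i,L_i$, in the order from $a$ to~$p_i$. The only
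independent pairs that cross oddly have the form $\{L_i,L_j\}$, where $i$ and $j$
are positions of the same letter~$a$.

For each such pair, pull a thin finger of $L_i$ around the whole edge $R_j$, and
a thin finger of $S_j$ around the whole edge~$R_i$. Both fingers stay inside
$\Delta_a$ and avoid all vertices and all edges~$R_l$. The first finger changes
the crossing parity of exactly the pairs $\{L_i,L_j\}$ and $\{L_i,S_j\}$. The
second changes that of exactly $\{S_j,L_i\}$ and $\{S_j,S_i\}$. In total, the
pair $\{L_i,L_j\}$ becomes even, and the only other pair that changes is the
adjacent pair $\{S_i,S_j\}$. After treating all such pairs and removing
self-crossings, we have an independently even drawing.

Any two edges incident with a letter $a$ lie in~$\Delta_a$. In every other pair
of adjacent edges, at least one edge is free of crossings. The union of such a
pair is a simple arc, and so it is contained in a disc.
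\end{proof}

\section{Conclusion}\label{sec:conclusion}

Together with~\cite{FK4} and~\cite{FPS}, Theorem~\ref{thm:main} shows that the
strong Hanani--Tutte theorem holds on $M_g$ for $g\le1$ and fails for every
$g\ge3$. The double torus is now the only undecided orientable surface. By
Theorem~\ref{thm:low}, a counterexample there cannot come from a word \peg. Does
the theorem hold on the double torus for all graphs?

Theorem~\ref{thm:ratio} shows that an inequality $\gen(G)\le c\cdot\gen_0(G)$ can
hold for all graphs only if $c\ge7/3$. Can a ratio larger than $7/3$ be attained
by word \pegs? By Propositions~\ref{prop:genus} and~\ref{prop:z2}, this is a
question about the two numbers $t(w)$ and $b(w)$ alone.

\end{document}
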